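\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}{\mathfrak}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Mat}{\operatorname{Mat}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{The Doubling Integral for $G_2$ by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we give short proofs of the two main theorems of Ginzburg and Hundley \cite{GH}. Their integral extends to $G_2$ the doubling method of Piatetski-Shapiro and Rallis \cite{PSR}. It pairs two cusp forms on $G_2$ with a Fourier coefficient of an Eisenstein series on $E_8$. The global theorem states that it unfolds to an integral of a matrix coefficient. The local theorem states that its unramified factor is the standard $L$ function divided by the normalizing factor of the Eisenstein series. We prove both, with no restriction on the characteristic or the residual characteristic.

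The original proofs depend on a computer. The unfolding in \cite{GH} sorts $6576$ Weyl elements by machine. The local computation evaluates a $71$-dimensional integral at each point of a Weyl chamber, inserts Macdonald's formula, and checks the resulting identity by machine. Other integrals for the same $L$ function are studied in \cite{G}, \cite{GS} and \cite{S}, but we know of no second proof for this one.

In section \ref{s:global} we unfold the integral. Borel's fixed point theorem and one inequality leave two double cosets of parabolic subgroups. A tangent space computation removes one of them, and a single affine chart describes the other. In section \ref{s:local} we compute the \emph{Satake transform} of the local kernel, instead of the kernel itself. Fourier inversion turns this transform into an intertwining operator followed by a period on a Levi subgroup of type $D_4\times A_2$. The normalizing factor comes out of the Gindikin--Karpelevich formula in section \ref{s:norm}. This leaves one integral on $D_4$, which is evaluated in section \ref{s:J}. Its values give the coefficients of the $L$ function directly.

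Several ideas are borrowed. The two reasons for which a double coset can contribute zero, and the family of $2\times2$ matrices in lemma \ref{l:chart}, appear in \cite{GH}. Over $\C$, the variety $Y$ below is Manivel's double Cayley Grassmannian \cite{M}, whose three orbits were found by Ruzzi \cite{R}. Our chart on it is modeled on the local structure theorem of \cite{BLV}. A geometric unfolding for classical groups is given by Cai \cite{Cai}. Passing to a Levi subgroup through an intertwining operator is the multiplicativity argument of Lapid and Rallis \cite{LR}, which is combined with exchange of roots in \cite{CFGK}. Organizing such an exchange by a cocharacter which fixes the character is an idea found in \cite{GGS}. None of the results of these papers is assumed, and from \cite{GH} we take only the data which define the integral.

\section{The Global Integral}\label{s:global}

Let $F$ be a global field with adele ring $\A$. We regard $E_8$ as a Chevalley group over $\Z$, with maximal torus $T$, Weyl group $W$ and root subgroups $x_\alpha$. In Bourbaki's orthonormal coordinates the simple roots are
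$$\alpha_1=\tfrac12(1,-1,\dots,-1,1),\qquad \alpha_2=\ve_1+\ve_2,\qquad \alpha_i=\ve_{i-1}-\ve_{i-2}\quad(3\le i\le8).$$
The inner product identifies characters of $T$ with cocharacters. For a cocharacter $\mu$, let $P_\mu$, $N_\mu$, $\bar N_\mu$ be the subgroups whose roots satisfy $\la\alpha,\mu\ra\ge0$, $>0$, $<0$ respectively; the first contains $T$. The maximal parabolic subgroups $P_1$ and $P_2$ belong to $\varpi_1=2\ve_8$ and $\varpi_2=\frac12(1,\dots,1,5)$.

\subsection{Eisenstein Series}
We have $\delta_{P_2}=|\varpi_2|^{17}$. Compose a character $\chi$ of $F^\times\bs\A^\times$ with $\varpi_2$, and let $f_{s,\chi}$ be a section of the unnormalized induced representation $\operatorname{Ind}_{P_2(\A)}^{E_8(\A)}\delta_{P_2}^s\chi$. For $\Re(s)$ large put
$$E(g,f_{s,\chi})=\sum_{\gamma\in P_2(F)\bs E_8(F)}f_{s,\chi}(\gamma g).$$

\subsection{Fourier Coefficient}\label{ss:FC}
Write $P_1=M_1U$. The roots of $M_1$ are $\pm\ve_i\pm\ve_j$ with $i<j\le7$. The center $Z$ of $U$ has the roots $\ve_8\pm\ve_i$. The roots of $V=U/Z$ are the vectors $\frac12(s_1,\dots,s_7,1)$, $s_i=\pm1$, with an even number of minus signs. We write them in three blocks as $(s_1;s_2s_3s_4;s_5s_6s_7)$. Let $e\in V^*$ be the sum of the coordinates at the roots
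\begin{align*}
\theta_1&=11221111=(-;{+}{+}{-};{-}{-}{+}),&\theta_2&=11122111=(+;{-}{-}{+};{-}{-}{+}),\\
\theta_3&=12232210=(+;{+}{+}{-};{+}{+}{-}),&\theta_4&=11233210=(-;{-}{-}{+};{+}{+}{-}).
\end{align*}
Note that $\sum\theta_i=2\ve_8$. Fix a nontrivial character $\psi$ of $F\bs\A$, and put $\psi_U=\psi\circ e$.

The group $H=G'\times G''\cong G_2\times G_2$ is the identity component of the stabilizer of $e$ in $M_1$. It is written out over $\Z$ in \cite[\S2.2]{GH}: the factors $G'$, $G''$ are standard copies of $G_2$ in the groups $Spin_8$ on the coordinates $\{1,2,3,4\}$ and $\{1,5,6,7\}$. We use the following features of this embedding.

The maximal torus $T_H=T\cap H$ has the cocharacters $(0,a,b,a+b,a',b',a'+b',0)$, which are those orthogonal to all $\theta_i$. No root of $M_1$ is trivial on $T_H$. The long root subgroups of $H$ are root subgroups of $E_8$. The short roots are the restrictions of $\pm\ve_i$, $2\le i\le7$, and the corresponding root vector is a signed sum of three root vectors of $E_8$, two of which belong to $\pm\ve_i+\ve_1$ and $\pm\ve_i-\ve_1$.

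The group $Z$ is the vector representation of $Spin_{14}$, with basis $v_{\pm i}$ of weights $\ve_8\pm\ve_i$. The group $G'$ acts trivially on the orthogonal complement of $Z'=\la v_{\pm1},\dots,v_{\pm4}\ra$. It acts on $Z'$ as on the split octonions, the identity element being a vector $\iota=v_1\pm v_{-1}$. Hence the vectors $(g-1)v$, with $g\in G'$ and $v\in Z$, span $Z_7=Z'\cap\iota^\perp$. In particular $Z_7$ is $H$-stable. The same holds for $G''$, with its own coordinates.

\subsection{Global Integral}
Let $\varphi_1,\varphi_2$ be vectors in cuspidal representations $\pi_1,\pi_2$ of $G_2(\A)$, and put $\varphi(g_1,g_2)=\varphi_1(g_1)\varphi_2(g_2)$. The integral of \cite{GH} is
\begin{equation}\label{global1}
\int_{H(F)\bs H(\A)}\varphi(h)\int_{U(F)\bs U(\A)}E(uh,f_{s,\chi})\psi_U(u)\,du\,dh.
\end{equation}

Let $w_{\rm lng}$ be the shortest element of $W$ in the open double coset of $P_2$ and $P_1$. Let $w_0=w_{\rm lng}w[345678243546576]$, where the bracket denotes a product of simple reflections, represented in $E_8(\Z)$. The vector $w_{\rm lng}^{-1}\varpi_2$ is the $M_1$-dominant conjugate $\frac12(-1,1,\dots,1,-5)$ of $-\varpi_2$. Applying the fifteen reflections to it gives
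$$\lambda:=w_0^{-1}\varpi_2=\tfrac12(1,1,1,1,-1,-1,-1,-5).$$
Every root of $U$ has $\la\alpha,\lambda\ra\le0$. Equality holds for the seven roots obtained by changing one sign in $(+;{+}{+}{+};{-}{-}{-})$. The other roots form the group $U_0=U\cap\bar N_\lambda$ of \cite{GH}. Finally, put
\begin{gather*}
\delta_1=00011100=\ve_5-\ve_2,\qquad\delta_2=00001110=\ve_6-\ve_3,\qquad\delta_3=00000111=\ve_7-\ve_4,\\
z=x_{\delta_1}(1)x_{\delta_2}(1)x_{\delta_3}(\pm1),\qquad\gamma_0=w_0z.
\end{gather*}
Since $z\in M_1\cap\bar N_\lambda$, it normalizes $U_0$.

\begin{rmk}
Two conventions depend on the structure constants, which we never need to specify. The sign in $z$ is the one which makes $\psi_U$ trivial on $U\cap\gamma_0^{-1}P_2\gamma_0$. The two factors of $H$ are identified so that $H\cap\gamma_0^{-1}P_2\gamma_0$ is the diagonal. Lemmas \ref{l:chart} and \ref{l:orbits} show that both prescriptions make sense. They are the normalizations of \cite{GH}, where the sign is $-1$.
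\end{rmk}

\subsection{Main Global Result}

\begin{thm}\label{t:global}
Put $\la\pi_1(g)\varphi_1,\varphi_2\ra=\int_{G_2(F)\bs G_2(\A)}\varphi_1(g_1g)\varphi_2(g_1)\,dg_1$. For $\Re(s)$ large, the integral \eqref{global1} equals
\begin{equation}\label{global2}
\int_{G_2(\A)}\int_{U_0(\A)}\la\pi_1(g)\varphi_1,\varphi_2\ra f_{s,\chi}(w_0zu(g,1))\psi_U(u)\,du\,dg.
\end{equation}
\end{thm}

\begin{proof}
For $\mu=w^{-1}\varpi_2$, write $[\mu]$ for the point $P_2w$ of $P_2\bs E_8$. Its stabilizer is $P_\mu$, and $X_\mu=[\mu]M_1$ is a flag variety of $M_1$. By the Bruhat decomposition, every $UH(F)$-orbit in $P_2(F)\bs E_8(F)$ contains a point $x=P_2\gamma$ of some $X_\mu(F)$. The stabilizer of $x$ in $UH$ is the product $U_xH_x$ of its stabilizers in $U$ and in $H$. For $\Re(s)$ large the Eisenstein series has a majorant of moderate growth, so \eqref{global1} is the absolutely convergent sum, over these orbits, of
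\begin{equation}\label{Jx}
\int_{H_x(F)\bs H(\A)}\varphi(h)\int_{U_x(F)\bs U(\A)}f_{s,\chi}(\gamma uh)\psi_U(u)\,du\,dh.
\end{equation}

The inner integral vanishes unless $e$ vanishes on the image $V_x$ of $U_x$ in $V$. This condition defines a closed $H$-stable subscheme $Y_\mu\subset X_\mu$. The tangent space of $Y_\mu$ at $x$ is the image of
\begin{equation}\label{tangent}
\{A\in\f m_1: A\cdot e\text{ vanishes on }V_x\}.
\end{equation}
Call $x\in Y_\mu(F)$ \emph{negligible} if some proper $F$-parabolic subgroup of $H$ contains $H_x(F)$ and has its unipotent radical $N'$ inside $H_x$. In that case the inner integral in \eqref{Jx} is left $N'(\A)$-invariant, and $H_x(F)$ normalizes $N'$. Integrating first over $N'(F)\bs N'(\A)$, we see that \eqref{Jx} vanishes by cuspidality. We shall show that exactly one orbit is not negligible.

\begin{lem}\label{l:onto}
Over $\Z$, and over every field, the map $\f m_1\to V^*$, $A\mapsto A\cdot e$, is surjective with kernel $\f h$.
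\end{lem}
\begin{proof}
Call a root $\beta=\pm\ve_i\pm\ve_j$ of $M_1$ mixed if $i$ and $j$ lie in different blocks. Then exactly one $\theta_k-\beta$ is a root, so the root vector of $\beta$ sends $e$ to plus or minus the coordinate at that root. Every root of $V$ other than the $\theta_k$ arises in this way: one sign change corrects each triple which is not $\pm({+}{+}{-})$, and if only one triple needs correction we change $s_1$ too.

The remaining four coordinates come from $\Lie T$. Indeed, the vectors $(\la\theta_k,\beta\ra)_k\in\Z^4$, for $\beta$ mixed, are the differences of the standard basis vectors, and $\beta=\theta_1$ gives $(2,0,0,-1)$. These generate $\Z^4$. The kernel therefore has rank $92-64=28$, and it contains $\f h$.
\end{proof}

\begin{lem}\label{l:two}
If $x\in Y_\mu(F)$ is not negligible, then $X_\mu=X_\lambda$.
\end{lem}
\begin{proof}
No root of $M_1$ is trivial on $T_H$, so the $T_H$-fixed points of $X_\mu$ are $T$-fixed. By Borel's fixed point theorem the closure of $xH$ contains one, and we may call it $[\mu]$. As $[\mu]\in Y_\mu$, we have $\la\theta_k,\mu\ra\le-1$ for all $k$. Adding these inequalities gives $\mu_8\le-2$. Since $\la\mu,\mu\ra=8$, either $\mu_8=-\frac52$ or $\mu_8=-2$. In the first case the other coordinates are $\pm\frac12$, and $\mu$ is conjugate to $\lambda$ under the Weyl group of $M_1$.

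In the second case all four inequalities are equalities. So $\nu=\mu+2\ve_8$ is a nonzero cocharacter of $T_H$. We have $M_1\cap P_\mu=M_1\cap P_\nu$, and $V_{[\mu]}$ is the part of $V$ of positive $\nu$-weight. The tangent vectors of $X_\mu$ at $[\mu]$ are represented by the $A\in\f m_1$ with negative $\nu$-weights. For such $A$ the form $A\cdot e$ vanishes on the weights $\le0$. Hence, if $A$ lies in \eqref{tangent}, then $A\cdot e=0$ and $A\in\f h$. It follows that $[\mu]H$ is open in $Y_\mu$, so it contains $x$. Thus $H_x$ is conjugate over $\bar F$ to the proper parabolic subgroup $H\cap P_\nu$, and $x$ is negligible.
\end{proof}

The next lemma is a standard form of Nakayama's lemma.

\begin{lem}\label{l:graded}
Let $\mathcal B\to\mathcal P$ be a homomorphism of finitely generated, nonnegatively graded rings, both equal to $\Z$ in degree $0$, with $\mathcal P$ a polynomial ring in homogeneous variables. If it is bijective on the cotangent spaces at the origin, then it is an isomorphism.
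\end{lem}
\begin{proof}
Lift the classes of the variables to homogeneous elements of $\mathcal B$. The resulting map $\mathcal P\to\mathcal B$, and the composite $\mathcal P\to\mathcal P$, are surjective by induction on the degree. The composite is then bijective in each degree.
\end{proof}

Put $Y=Y_\lambda$, and let $C=[\lambda](M_1\cap\bar N_\lambda)$ be the open cell of $X_\lambda$ around $[\lambda]$. The cocharacter $\eta=(0,1,1,2,-1,-1,-2,0)$ of $T_H$ is negative on all $21$ roots of $M_1\cap\bar N_\lambda$, so it contracts $C$ to $[\lambda]$. The parabolic subgroup $Q=H\cap P_\eta$ fixes $[\lambda]$, and the $10$-dimensional group $\bar N_Q=H\cap\bar N_\eta$ preserves $C$. The Levi factor $GL_2\times GL_2$ of $Q$ has the roots $\pm(\ve_3-\ve_2)$ and $\pm(\ve_6-\ve_5)$. It normalizes the abelian group $\Sigma$ generated by the root subgroups of $\delta_3$ and of the four roots $\ve_k-\ve_i$, $k\in\{5,6\}$, $i\in\{2,3\}$. Call the coordinates on $\Sigma$ respectively $t$ and $A\in\Mat_2$. With suitable signs, the Levi factor acts on $A$ by left and right multiplication.

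\begin{lem}\label{l:chart}
For each $A\in\Mat_2$ there is a unique $n(A)\in\Sigma$ with matrix coordinate $A$ and $[\lambda]n(A)\in Y$. The map
$$\Mat_2\times\bar N_Q\to Y\cap C,\qquad(A,\bar n)\mapsto[\lambda]n(A)\bar n,$$
is an isomorphism over $\Z$. Every $H(F)$-orbit in $Y(F)$ meets $C$.
\end{lem}
\begin{proof}
There is one equation of $Y\cap C$ for each of the seven roots of $V_{[\lambda]}$. On $\Sigma$, its terms record the ways of reaching some $\theta_k$ from that root by adding roots of $\Sigma$. The roots of $\Sigma$ are orthogonal to $\ve_2+\ve_3+\ve_5+\ve_6$ and to $\ve_4+\ve_7$. Pairing with these two vectors shows that only $\beta_0=(-;{+}{+}{+};{-}{-}{-})$ gives a nontrivial equation. As $\theta_1=\beta_0+\delta_3$ and $\theta_4=\beta_0+\ve_5+\ve_6-\ve_2-\ve_3$, it reads
$$t=\pm A_{11}A_{22}\pm A_{12}A_{21}.$$
This defines $n(A)$, and it also fixes the sign in $z$.

By lemma \ref{l:onto}, the linear parts of the seven equations belong to a basis over $\Z$. So the tangent space of $Y$ at $[\lambda]$ is a direct summand of rank $14$. Each root vector of $\bar N_Q$ has a coefficient $\pm1$ at a root of $\bar N_\lambda$. These ten vectors and the four vectors coming from $\Mat_2$ have distinct $T_H$-weights, so they form a basis of the tangent space. Now apply lemma \ref{l:graded}, with the grading given by $\eta$.

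The closure of any $H$-orbit in $Y$ contains a point $[\mu]$ fixed by the Borel subgroup of $Q$ whose short roots are $\ve_2,\ve_3,\ve_4,-\ve_5,-\ve_6,-\ve_7$. The description of the root vectors in section \ref{ss:FC} gives $\mu_i\ge|\mu_1|$ for $i=2,3,4$, and $-\mu_i\ge|\mu_1|$ for $i=5,6,7$. Hence $\mu=\lambda$, the sign of $\mu_1$ being fixed by parity. So the orbit meets the open set $C$. The last claim follows, since $H(F)$ is Zariski dense in $H$.
\end{proof}

Thus every $H(F)$-orbit in $Y(F)$ contains a point $[\lambda]n(A)$, and the orbit depends only on the rank of $A$. In rank two we may take $x_0=[\lambda]z$.

\begin{lem}\label{l:orbits}
If $A$ is singular, then $[\lambda]n(A)$ is negligible. The orbit map $H\to Y$ at $x_0$ is smooth over $\Z$, and $D=H_{x_0}$ is the graph of an isomorphism $G'\to G''$ over $\Z$.
\end{lem}
\begin{proof}
For $A=0$ the stabilizer is $Q$. In general, identify $x=[\lambda]m$ with the isotropic subspace $W_x=m^{-1}\la v_1,v_2,v_3,v_4,v_{-5},v_{-6},v_{-7}\ra$ of $Z$.

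In rank one take $x=[\lambda]x_{\ve_6-\ve_2}(1)$. Then $W_x\cap Z_7$ is the plane $\Pi=\la v_3,v_4\ra$. So $H_x(F)$ lies in the stabilizer of $\Pi$, which is the parabolic subgroup of $H$ defined by the cocharacter $\ve_3+\ve_4$ of $T_H$. Its unipotent radical acts trivially on $\Pi^\perp/\Pi$, and therefore fixes $W_x$. So $x$ is negligible.

One factor $GL_2$ acts simply transitively on the invertible matrices. By lemma \ref{l:chart}, the orbit map at $x_0$ is therefore smooth, and $D$ is smooth of relative dimension $14$. The space $W_{x_0}$ is spanned by $v_1$ and by vectors $v_i\pm v_{i+3}$, $v_{-i-3}\pm v_{-i}$ for $i=2,3,4$. Let $g$ be a point of $D\cap G'$ over any ring. Then $(g-1)W_{x_0}\subset W_{x_0}\cap Z_7=0$. So $g$ fixes $W_{x_0}$ pointwise, as well as $\iota$ and $Z'^\perp$. These span $Z$, and $g=1$. Likewise $D\cap G''=1$. By dimension, both projections of $D$ are isomorphisms on every fiber, and hence over $\Z$.
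\end{proof}

Only the term \eqref{Jx} with $x=x_0$ remains. Since $U=U_{x_0}U_0$, its inner integral is $\int_{U_0(\A)}f_{s,\chi}(\gamma_0uh)\psi_U(u)\,du$. This is left $D(\A)$-invariant, because $D$ has no rational characters. Writing $h=(g_1g,g_1)$ gives \eqref{global2}.
\end{proof}

\section{The Unramified Computations}\label{s:local}

\subsection{Notation}
From now on $F$ is a nonarchimedean local field with integers $\oo$, uniformizer $p$ and residue field of order $q$. We write groups for their groups of $F$-points. The character $\psi$ has conductor $\oo$, all Haar measures give the $\oo$-points volume one, $K=E_8(\oo)$, and $\zeta(s)=(1-q^{-s})^{-1}$. An unramified $\chi$ can be absorbed into $s$, so let $f$ be the spherical vector of $\operatorname{Ind}_{P_2}^{E_8}\delta_{P_2}^s$ with $f(1)=1$. Put
$$\Delta(g)=\int_{U_0}f(\gamma_0ug)\psi_U(u)\,du\qquad(g\in E_8).$$
This is also the integral over $U_{x_0}\bs U$. It is right $K$-invariant and left $D$-invariant, and $\Delta(ug)=\psi_U(u)^{-1}\Delta(g)$ for $u\in U$.

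Let $\pi$ be an unramified representation of $G_2$, with normalized spherical function $\omega_\pi$ and Satake parameter $t_\pi\in G_2(\C)$. Since $\omega_\pi(g^{-1})=\omega_\pi(g)$, the local factor of \eqref{global2} is
$$I(s,\pi)=\int_{G_2}\omega_\pi(g)\Delta(1,g)\,dg.$$

Let $B_H=T_HN_H$ be the standard Borel subgroup of $H$. The torus $T_D=T_H\cap D$ has the cocharacters $(0,a,b,a+b,a,b,a+b,0)$, as these commute with $z$. Hence $N_D=N_H\cap D$ is a maximal unipotent subgroup of $D$. For $\tau\in T_H$ and $i=1,2$, put $a_i=\delta_i(\tau)^{-1}$ and $|a_i|=q^{-m_i}$. Then
$$z^\tau:=\tau^{-1}z\tau=x_{\delta_1}(a_1)x_{\delta_2}(a_2)x_{\delta_3}(\pm a_1a_2),$$
which lies in $K$ when $m_1,m_2\ge0$. Finally,
$$\sigma=17s-7,\qquad y=q^{1-\sigma}=q^{-(17s-8)}.$$

\subsection{Main Local Result}

\begin{thm}\label{t:local}
Let $L(s,\pi,\St)=\det(1-\St(t_\pi)q^{-s})^{-1}$, where $\St$ has dimension seven, and let
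$$N(s)=\zeta(17s)\prod_{i=2}^6\zeta(17s-i)\prod_{i=5}^8\zeta(34s-2i)\,\zeta(51s-21).$$
For $\Re(s)$ large, $I(s,\pi)$ converges absolutely and equals $L(17s-8,\pi,\St)/N(s)$.
\end{thm}

In \cite{GH} the numerator is the same power series in $y$, and is denoted $L(s,\pi,\St)$.

\begin{proof}
For $\Re(s)>1$ the intertwining integral $\int_{\bar N_\lambda}f(w_0ng)\,dn$ converges absolutely. The integrand is right invariant under an open subgroup, so the same is true over every closed subgroup of $\bar N_\lambda$. This covers $\Delta$ and the other integrals of $f$ over unipotent groups below.

If $\tau=(1,t)$ and $m_1,m_2\ge0$, then $\lambda(\tau)=a_1a_2$ and $z^\tau\in K$. Moving $\tau$ to the left shows that $\Delta(\tau)=O(|a_1a_2|^{17\Re(s)-c})$ for a constant $c$. This cone contains a closed Weyl chamber. On it, $\omega_\pi(t)$ and the volume of $G_2(\oo)tG_2(\oo)$ grow at most exponentially in $m_1+m_2$. So $I(s,\pi)$ converges absolutely and is holomorphic for $\Re(s)$ large. We may therefore take $s$ real.

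Define
$$\cS(\tau)=\delta_{B_H}(\tau)^{-1/2}\int_{N_D\bs N_H}\Delta(n\tau)\,dn\qquad(\tau\in T_H).$$
This function is $T_D$-invariant. Its restriction $\cS(1,t)$ is the Satake transform of the bi-$G_2(\oo)$-invariant function $\Delta(1,g)$. Thus it converges absolutely, it is invariant under the Weyl group, and
$$I(s,\pi)=\sum_m\cS(1,m(p))\,t_\pi^m,$$
where $m$ runs over the cocharacters of the torus of $G_2$; see \cite[\S4]{C}. Propositions \ref{p:norm} and \ref{p:J} below give, for $m_1,m_2\ge0$,
\begin{equation}\label{satake}
N(s)\cS(\tau)=\frac{y^{m_1+m_2}(1+y)(1+y+y^2-y^{m_1+1}-y^{m_2+1})}{(1-y)(1-y^2)^3(1-y^3)}.
\end{equation}

We compare this with the $L$ function. Write cocharacters as triples $(m_1,m_2,-m_1-m_2)$. The weights of $\St$ are $0$, $\pm(0,1,-1)$, $\pm(-1,0,1)$ and $\pm(1,-1,0)$. Apply the identity
$$\frac1{(1-yw)(1-yw^{-1})}=\frac1{1-y^2}\sum_{k\in\Z}y^{|k|}w^k$$
to each of the three pairs. The coefficient of $t_\pi^m$ in $L(17s-8,\pi,\St)$ is then
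$$\frac1{(1-y)(1-y^2)^3}\sum_{k\in\Z}y^{|k|+|k-m_1|+|k+m_2|}.$$
For $m_1,m_2\ge0$, split the sum at $-m_2$, $0$ and $m_1$. It equals
$$y^{m_1+m_2}\left(\frac{1+y}{1-y}-\frac{(1+y)(y^{m_1+1}+y^{m_2+1})}{1-y^3}\right),$$
so the coefficient is \eqref{satake}. Weyl invariance extends the agreement to all $m$.
\end{proof}

\subsection{Transformation of the integral}
Let $\xi=(0,1,2,3,1,2,3,0)$, a regular dominant cocharacter of $T_D$, and let $L$ be its centralizer in $E_8$. It fixes $e$ and $x_0$, and $z\in L$. Write $U_-$, $Z_-$, $V_-$ for the parts of $U$, $Z$, $V$ of negative $\xi$-weight. Define
$$Mf(g)=\int_{N_\xi\cap\bar N_\lambda}f(w_0ng)\,dn,\qquad\Psi(g)=\int_{U_0\cap L}Mf(zug)\psi_U(u)\,du.$$
Here $M$ is a standard intertwining operator, so $Mf$ is left invariant under $N_\xi$ and under the root subgroups of $L\cap P_\lambda$. Since $\psi_U$ is trivial on $U_{x_0}$ and on $U\cap N_\xi$, we get
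\begin{equation}\label{equiv}
\Psi(ng)=\Psi(g)\quad(n\in N_\xi),\qquad\Psi(ug)=\psi_U(u)^{-1}\Psi(g)\quad(u\in U\cap P_\xi).
\end{equation}

\begin{prop}\label{p:levi}
For $\tau\in T_H$,
$$\int_{N_D\bs N_H}\Delta(n\tau)\,dn=|\det(\tau|U_-)|\,\Psi(\tau).$$
\end{prop}

Put $R=M_1\cap N_\xi$ and $R_0=R\cap\bar N_\lambda$, and let $R_1=z^{-1}(R\cap P_\lambda)z$ be the stabilizer of $x_0$ in $R$. Then $R=R_1R_0$. Let $\cA$ be the affine space of linear forms on $V$ which agree with $e$ on the $\xi$-weights $\ge0$. Let $\cA_1\subset\cA$ consist of those which vanish on $V_{x_0}$.

\begin{lem}\label{l:affine}
The map $r\mapsto r\cdot e$ induces isomorphisms $R/N_H\cong\cA$ and $R_1/N_D\cong\cA_1$ over $\Z$, with sections over $\Z$. In particular they respect integral points and normalized measures.
\end{lem}
\begin{proof}
By lemma \ref{l:orbits}, the space \eqref{tangent} at $x_0$ is the sum of $\f h$ and the Lie algebra of the stabilizer of $x_0$. By lemma \ref{l:onto}, that Lie algebra therefore maps onto $(V/V_{x_0})^*$, with kernel $\Lie D$. Take the parts of positive $\xi$-weight, here and in lemma \ref{l:onto}. We find that $\Lie R\to T_e\cA$ and $\Lie R_1\to T_e\cA_1$ are onto, with kernels $\Lie N_H$ and $\Lie N_D$.

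Choose a graded complement to $\Lie N_H$, and regard it as a subvariety $R^\flat$ of $R$ by means of root coordinates. Lemma \ref{l:graded}, with the grading given by $\xi$, shows that $R^\flat\to\cA$ and $R^\flat\times N_H\to R$ are isomorphisms. The same argument applies to $R_1$.
\end{proof}

\begin{proof}[Proof of proposition \ref{p:levi}]
We evaluate $\int_{Z_-}\Psi(c\tau)\,dc$ in two ways. Put $K^\tau=\tau K\tau^{-1}$.

First, $\Psi(c\tau)=0$ unless $c\in K^\tau$. To see this, write $c=\prod_{j=2}^7x_{\ve_8-\ve_j}(c_j)$ and discard the factors which lie in $K^\tau$. Among the remaining indices choose $i$ with $\xi_i$ maximal, and choose $\theta\in\{\theta_1,\dots,\theta_4\}$ with $i$th coordinate $-\frac12$. Then $\beta=\theta+\ve_i-\ve_8$ is a root of $N_\xi$, and
$$c\,x_\beta(r)\,c^{-1}=x_\beta(r)\prod_jx_{\theta+\ve_i-\ve_j}(\pm rc_j),$$
where $j$ runs over the remaining indices for which the subscript is a root. All factors in this product lie in $U\cap P_\xi$, and $\psi_U$ is trivial on those with $j\ne i$. By \eqref{equiv}, $\Psi(c\tau)=\psi(\pm rc_i)\Psi(c\tau)$ whenever $x_\beta(r)\in K^\tau$. Since $\theta(\tau)=1$ and $x_{\ve_8-\ve_i}(c_i)\notin K^\tau$, there is such an $r$ with $\psi(\pm rc_i)\neq1$. This proves the claim, and therefore
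\begin{equation}\label{first}
\int_{Z_-}\Psi(c\tau)\,dc=|\det(\tau|Z_-)|\,\Psi(\tau).
\end{equation}

Second, we have $\bar N_\lambda\subset P_1$, so $N_\xi\cap\bar N_\lambda=R_0(U_0\cap N_\xi)$. This group is normalized by $z$. Put $U'=Z(U_0\cap P_\xi)$. The group $R_0$ normalizes $U'$ and fixes the restriction of $\psi_U$ to it. Inserting the definitions, we obtain
$$\int_{Z_-}\Psi(c\tau)\,dc=\int_{R_0}\int_{U'}f(\gamma_0ur\tau)\psi_U(u)\,du\,dr.$$
The quotient $U_0/U'$ is the part of $V/V_{x_0}$ of negative weight, and its dual is $\cA_1-e$. The function $v\mapsto\int_{U'}f(\gamma_0uvg)\psi_U(uv)\,du$ on this quotient is integrable and invariant under an open subgroup. Fourier inversion at $v=1$ gives
$$\int_{U'}f(\gamma_0ug)\psi_U(u)\,du=\int_{\cA_1}\int_{U_{x_0}\bs U}f(\gamma_0ug)\psi(e'(u))\,du\,de'.$$
Write $e'=r_1\cdot e$ with $r_1\in R_1/N_D$, by lemma \ref{l:affine}. As $r_1$ is unipotent and fixes $x_0$, the substitution $u\mapsto r_1ur_1^{-1}$ turns the inner integral into $\Delta(r_1^{-1}g)$. Consequently
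$$\int_{Z_-}\Psi(c\tau)\,dc=\int_{N_D\bs R}\Delta(r\tau)\,dr=\int_{N_H\bs R}\int_{N_D\bs N_H}\Delta(nr\tau)\,dn\,dr.$$

If $\Delta(r\tau)\ne0$, then $\psi_U(rur^{-1})=1$ for all $u\in U\cap K^\tau$. This says that $r^{-1}\cdot e\in\tau\cdot\cA(\oo)$, so $r\in N_H(R\cap K^\tau)$ by lemma \ref{l:affine}. On this set the inner integral is constant, and the image of the set in $N_H\bs R$ has volume $|\det(\tau|V_-)|^{-1}$. The same reasoning applied to $|\Delta|$ justifies the last rearrangement. Comparison with \eqref{first} finishes the proof.
\end{proof}

\section{The normalizing factor of the Eisenstein series}\label{s:norm}

We now compute $\Psi(\tau)$, using two standard formulas. Let $B,B'$ be Borel subgroups containing $T$ in a split, simply laced group, with half sums of roots $\rho,\rho'$. Let $f_B(bk)=|b^{\Lambda+\rho}|$ and $f_{B'}(b'k)=|b'^{\Lambda+\rho'}|$ be the spherical vectors with parameter $\Lambda$.
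\begin{itemize}
\item (Gindikin--Karpelevich, \cite[Theorem 3.1]{Cas}.) Let $\beta$ run over the roots of $B$ which are not roots of $B'$, and assume all $\la\Lambda,\beta\ra>0$. The integral of $f_B(ng)$ over the group with roots $-\beta$ is $f_{B'}(g)\prod_\beta\zeta(\la\Lambda,\beta\ra)/\zeta(\la\Lambda,\beta\ra+1)$.
\item (Casselman--Shalika, \cite[Theorem 5.4]{CS}.) Assume $\la\Lambda,\beta\ra>0$ for all roots $\beta$ of $B$. The integral of $f_B$ over the opposite maximal unipotent subgroup, against a character of conductor $\oo$ on each simple root subgroup, is $\prod_\beta\zeta(\la\Lambda,\beta\ra+1)^{-1}$.
\end{itemize}

The Levi factor of $P_\lambda$ has type $A_7$. Its roots are the differences of the eight vectors $\ve_1,\ve_2,\ve_3,\ve_4,-\ve_5,-\ve_6,-\ve_7,\beta_0+\ve_1$. The values of $\xi$ on these, in increasing order, are
$$(n_1,\dots,n_8)=(-3,-2,-1,0,0,1,2,3).$$
Let $B\subset P_\lambda$ be the Borel subgroup whose roots in this Levi factor are $\beta_0$ and those positive on $\xi$. Then $\beta_0$ is simple, and $f(w_0g)=f_B(g)$ with $\Lambda=17s\lambda-\rho$. If $\beta$ has level $k=\la\beta,\lambda\ra$ and height $h$ with respect to $B$, then $\la\Lambda,\beta\ra=17ks-h$.

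The roots of levels $1,2,3$ are the weights of $\wedge^3$, $\wedge^6$, $\wedge^1$ of the standard representation of $SL_8$. They are indexed by triples $i<j<l$, by complementary pairs $i<j$, and by single indices $i$. Their heights are respectively
$$i+j+l-5,\qquad26-i-j,\qquad21+i.$$
Since $\la\xi,\lambda\ra=0$, their $\xi$-weights are $n_i+n_j+n_l$, $-n_i-n_j$ and $n_i$. The weight is negative exactly when $h<17k/2$ and the weight is nonzero. The heights are as follows, with exponents denoting multiplicities.
$$\begin{array}{c|l|l}
k&\la\beta,\xi\ra<0&\la\beta,\xi\ra=0\\\hline
1&1,\ 2,\ 3^2,\ 4^3,\ 5^4,\ 6^5,\ 7^6,\ 8^2&8^4,\ 9^4\\
2&11,\ 12,\ 13^2,\ 14^2,\ 15^3,\ 16^3&17^4\\
3&22,\ 23,\ 24&25,\ 26
\end{array}$$
Take $B'=(B\cap L)N_\xi$. Then $Mf=Mf(1)f_{B'}$, and the product over the middle column telescopes to
\begin{equation}\label{GK}
Mf(1)=\frac{\zeta(17s-7)^4\zeta(17s-8)^2}{\zeta(17s)\prod_{i=2}^6\zeta(17s-i)}\cdot\frac{\zeta(34s-16)^3}{\prod_{i=5}^7\zeta(34s-2i)}\cdot\frac{\zeta(51s-24)}{\zeta(51s-21)}.
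\end{equation}

By the last column, $L$ has $15$ positive roots, including $\beta_0$. We can list them. For $\{i,j,k\}=\{1,2,3\}$ put
$$\beta_i=\beta_0+\delta_i,\qquad\beta_i'=\beta_0+\delta_j+\delta_k,\qquad\beta_0'=\beta_0+\delta_1+\delta_2+\delta_3,\qquad\kappa=\beta_0+\beta_0'.$$
These roots, together with $\beta_0$ and the $\delta_i$, form a system $D_4$, in which $\theta_1=\beta_3$ and $\theta_4=\beta_3'$. The roots $\theta_2,\theta_3$ generate an orthogonal system $A_2$. So $L$ has type $D_4\times A_2$, and the simple roots of $B\cap L$ are $\beta_0,-\beta_1,-\beta_2,-\beta_3$ and $-\theta_2,-\theta_3$.

Since $-\delta_i=-\beta_i+\beta_0$, each $-\beta_i$ has height $8$ and each $-\delta_i$ has height $9$. This leaves the heights $8$ and $9$ for $-\theta_2$ and $-\theta_3$, in some order. In particular
\begin{equation}\label{params}
\la\Lambda+\rho',\beta_0\ra=0,\qquad\la\Lambda+\rho',-\beta_i\ra=\la\Lambda+\rho',-\delta_i\ra=\sigma\qquad(i=1,2,3).
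\end{equation}

The part of $U_0$ in the factor $D_4$ consists of the elements
\begin{equation}\label{coords}
u=\prod_{i=1}^3x_{\beta_i}(b_i)\cdot n,\qquad n=x_\kappa(r)\,x_{\beta_0'}(d)\prod_{i=1}^3x_{\beta_i'}(c_i).
\end{equation}
For $t_1,t_2\in\oo$ of valuations $m_1,m_2$, define
$$J(m_1,m_2)=\int_{F^8}f_{B'}(u)\psi(t_1b_1+t_2b_2+b_3+c_3)\,du.$$
Proposition \ref{p:J} shows that this depends only on $m_1,m_2$, is symmetric in them, and is nonzero at $(0,0)$.

\begin{prop}\label{p:norm}
If $m_1,m_2\ge0$, then
$$N(s)\cS(\tau)=\frac{y^{m_1+m_2}J(m_1,m_2)}{(1-y/q)^3(1-y)(1-y^2)^3(1-y^3)}.$$
\end{prop}
\begin{proof}
In the integral $\Psi(\tau)$, move $\tau$ to the left. Then move $z^\tau\in K$ to the right, where it disappears. This changes the character on \eqref{coords} into $\psi(\pm a_2b_1\pm a_1b_2+b_3+c_3)$, and leaves the factor $A_2$ alone. The integral over $D_4$ is now $J(m_1,m_2)$. By the Casselman--Shalika formula, the integral over $A_2$ is
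$$\bigl(\zeta(17s-7)\zeta(17s-8)\zeta(34s-16)\bigr)^{-1}.$$
Its product with \eqref{GK} is $\zeta(17s-7)^3\zeta(17s-8)\zeta(34s-16)^3\zeta(51s-24)/N(s)$. By proposition \ref{p:levi}, we obtain the stated formula with $y^{m_1+m_2}$ replaced by the positive character
$$\chi_0(\tau)=\delta_{B_H}(\tau)^{-1/2}\,|\det(\tau|U_-)|\,|\det(\tau|U_0\cap L)|\,|\tau^{\Lambda+\rho'}|.$$

It remains to show that $\chi_0(\tau)=|a_1a_2|^{\sigma-1}$. Both sides are trivial on $T_D$; for $\chi_0$ this holds because $\cS$ is $T_D$-invariant and $\cS(1)\ne0$. So it suffices to compare them on the elements $(t^{-1},t)$, which together with $T_D$ generate all squares. These are the elements $\tau=\prod_{i=1}^3\delta_i^\vee(r_i)$ with $r_3=r_1r_2$, and for them $a_i=r_i^{-2}$.

On such $\tau$ the character $\delta_{B_H}$ is trivial. So are the determinants on $U_-$ and on $U\cap L$, since these groups are normalized by the $SL_2$ attached to each $\delta_i$. The third factor of $\chi_0$ is therefore $|\beta_0(\tau)|^{-1}=\prod|r_i|$. The fourth is $\prod|r_i|^{-\sigma}$, by \eqref{params}. The product is $|r_1r_2|^{2-2\sigma}=|a_1a_2|^{\sigma-1}$.
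\end{proof}

\section{Calculation of $J(m_1,m_2)$}\label{s:J}

\begin{prop}\label{p:J}
For $m_1,m_2\ge0$,
$$J(m_1,m_2)=(1-y/q)^3(1+y)(1+y+y^2-y^{m_1+1}-y^{m_2+1}).$$
\end{prop}

\subsection{First reduction}
By \eqref{params}, on the factor $D_4$ we have $f_{B'}(g)=\prod_{i=1}^3\|\bv_ig\|^{-\sigma}$. Here $\bv_1,\bv_2,\bv_3$ are the extreme vectors for $B\cap L$ in the three eight-dimensional representations, written as row vectors, and $\|\cdot\|$ is the maximum norm in a weight basis. The vector $\bv_i$ is moved only by the roots which involve $\delta_i$. Define $\bv_i'$ by $\bv_ix_{\beta_i}(b)=\bv_i+b\bv_i'$. In the notation \eqref{coords}, $\bv_iu=\bv_in+b_i\bv_i'n$. Up to the signs of the entries,
\begin{equation}\label{vectors}
\bv_in=(1,c_j,c_k,d,0,r,c_jc_k),\qquad\bv_i'n=(0,0,0,0,1,c_i,d).
\end{equation}
The seven positions are the weights reached from $\bv_i$ through $0$, $\beta_j'$, $\beta_k'$, $\beta_0'$, $\beta_i$, $\kappa$ and $\beta_j'+\beta_k'$. The eighth entry is zero. The signs will not matter.

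Put
$$\mu_i=\|\bv_i'n\|=\max(1,|c_i|,|d|),\qquad\nu=\|\bv_in\wedge\bv_i'n\|.$$
The number $\nu$ does not depend on $i$, by the Iwasawa decomposition. Indeed, $\bv_i\wedge\bv_i'$ is again an extreme vector for $B\cap L$. Its weight is orthogonal to $\beta_1,\beta_2,\beta_3$, and its pairing with $\beta_0$ is the same for each $i$.

Choose $b_i^0$ so that $\bv_in+b_i^0\bv_i'n$ vanishes in a position where $\bv_i'n$ attains its norm. This vector then has norm $\nu/\mu_i$, and
$$\|\bv_iu\|=\max(\nu/\mu_i,\ \mu_i|b_i-b_i^0|).$$
Let $\phi(m)=\int_F\max(1,|b|)^{-\sigma}\psi(p^mb)\,db$. It equals $(1-y/q)(1+y+\dots+y^m)$ for $m\ge0$, and zero for $m<0$. With $t_3=1$ and $m_3=0$, the integral over $b_1,b_2,b_3$ is
\begin{equation}\label{bint}
\prod_{i=1}^3\psi(t_ib_i^0)\,\nu^{1-\sigma}\mu_i^{\sigma-2}\,\phi\bigl(m_i-\log_q(\nu/\mu_i^2)\bigr).
\end{equation}
In particular it vanishes unless $\nu\le\mu_3^2$.

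Let $J_{c_3}$ be the integral of \eqref{bint} over $c_1,c_2,d,r$. The elements $n$ form an abelian group, so \eqref{bint} depends only on the classes of $c_1,c_2,c_3,d,r$ modulo $\oo$. Moreover, for a unit $\epsilon$, the substitution $(c_1,c_2,c_3,r,d)\mapsto(\epsilon c_1,\epsilon c_2,\epsilon c_3,\epsilon r,\epsilon^2d)$ preserves each $\|\bv_iu\|$. Hence $J_{c_3}$ depends only on $\max(1,|c_3|)$, and
$$J(m_1,m_2)=\int_FJ_{c_3}\psi(c_3)\,dc_3=J_0-J_{1/p}.$$

\subsection{Final calculation}
Put $\Phi=\phi(0)\phi(m_1)\phi(m_2)$. Write $\mathbf1_i$ for $1$ if $m_i=0$, and for $0$ otherwise. In each case below we read $\nu$ from \eqref{vectors} with $i=3$.

\subsubsection{Case 1: $|d|>1$}
Here $|c_3|\le|d|=\mu_3$. The condition $\nu\le\mu_3^2$ says that $c_1$, $c_2$ and $r\pm c_1c_2c_3/d$ lie in $d\oo$. Then $\nu=|d|^2$, all $\mu_i=|d|$, and $b_i^0=\pm c_jc_k/d$. So \eqref{bint} is
$$\Phi\,|d|^{-3\sigma}\psi\bigl((\pm t_1c_2c_3\pm t_2c_1c_3\pm c_1c_2)/d\bigr).$$
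The integral over $r$ gives $|d|$. The integral over $c_1$ gives $|d|$ and restricts $c_2$ to $\pm t_2c_3+\oo$. What remains is
$$\Phi\int_{|d|>1}|d|^{2-3\sigma}\psi(\pm t_1t_2c_3^2/d)\,dd.$$
The values for $c_3=0$ and $c_3=1/p$ differ only when $t_1t_2$ is a unit, and then only on $|d|=q$, where the character integrates to $q-1$ and $-1$ respectively. The contribution to $J_0-J_{1/p}$ is $y^3\phi(0)^3\mathbf1_1\mathbf1_2$.

\subsubsection{Case 2: $|d|\le1$}
We may take $d=0$. If $c_3=0$, then $\nu\le\mu_3^2=1$ forces $c_1,c_2,r\in\oo$. The contribution to $J_0$ is $\Phi$.

If $c_3=1/p$, then $\mu_3=q$, $b_3^0=\pm pr$ and $\nu=q\max(1,|pr|,|c_1|,|c_2|,|c_1c_2|)$. So $|r|\le q^2$ and $|c_1|,|c_2|\le q$, and one of $c_1,c_2$ is integral. We take integral variables to be zero. The regions and their contributions to $J_{1/p}$ are as follows.
$$\begin{array}{l|c|c|c|l}
\text{region}&\nu&\mu_1,\mu_2&\prod\psi(t_ib_i^0)&\text{contribution}\\\hline
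c_1=c_2=0,\ |r|\le q&q&1,1&1&y^2\phi(1)\phi(m_1-1)\phi(m_2-1)\\
c_1=c_2=0,\ |r|=q^2&q^2&1,1&\psi(\pm pr)&-y^5\phi(0)\phi(m_1-2)\phi(m_2-2)\\
|c_1|=q,\ c_2=0&q^2&q,1&\psi(r(\pm t_1/c_1\pm p))&y^4\phi(0)^2\,\mathbf1_1\,\phi(m_2-2)\\
c_1=0,\ |c_2|=q&q^2&1,q&\psi(r(\pm t_2/c_2\pm p))&y^4\phi(0)^2\,\mathbf1_2\,\phi(m_1-2)
\end{array}$$
In the first two rows the integral over $r$ is $q$ and $-q$. In the third row it is $q^2$ if $\pm t_1/c_1\pm p\in p^2\oo$, and zero otherwise. This condition requires $m_1=0$ and selects one class of $c_1$ modulo $\oo$. The fourth row is symmetric.

\subsubsection{The sum}
For $m\in\Z$ put $\tilde\phi(m)=\phi(0)(1-y^{m+1})/(1-y)$. Then $\tilde\phi(m)=\phi(m)$ for $m\ge-1$, and
$$\tilde\phi(m_i-2)=\phi(m_i-2)-y^{-1}\phi(0)\mathbf1_i.$$
So Case 1 and the last three rows combine into one product, and
$$J(m_1,m_2)=\phi(0)\tilde\phi(m_1)\tilde\phi(m_2)-y^2\phi(1)\tilde\phi(m_1-1)\tilde\phi(m_2-1)+y^5\phi(0)\tilde\phi(m_1-2)\tilde\phi(m_2-2).$$
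With $y_i=y^{m_i+1}$, this is $\phi(0)^3(1-y)^{-2}$ times
\begin{multline*}
(1-y_1)(1-y_2)-(1+y)(y-y_1)(y-y_2)+y(y^2-y_1)(y^2-y_2)\\
=(1-y)^2(1+y)(1+y+y^2-y_1-y_2).
\end{multline*}
This proves proposition \ref{p:J}, and with it \eqref{satake} and theorem \ref{t:local}.\qed

\end{document}
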